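\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sub}[1]{\bigskip\noindent\textbf{#1.}}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Y}{\operatorname{Y}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\kk}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\Et}{\widetilde E}

\begin{document}

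\title{Tensor products and irreducible representations\\ of twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\g_n$ be the orthogonal Lie algebra $\so_n$ or the symplectic Lie algebra $\spp_n$ over $\CC$. Olshanski \cite{O} attached to it the twisted Yangian $\Y(\g_n)$, a coideal subalgebra of the Yangian $\Y(\gl_n)$. Because of the coideal property, a $\Y(\g_n)$-module $V$ and $\Y(\gl_n)$-modules $L_1,\dots,L_m$ give a new $\Y(\g_n)$-module
\begin{equation}\label{prod}
V\ot L_1\ot\dots\ot L_m\,.
\end{equation}
Molev \cite{M1} classified the irreducible finite-dimensional $\Y(\g_n)$-modules, and found each of them as a subquotient of such a product. We recall these facts in Subsections 1.1 and 1.2.

Khoroshkin and Nazarov \cite{KN} replaced the subquotients by images of intertwining operators. They took $V$ trivial and $L_1,\dots,L_m$ fundamental, and used Howe duality and Mickelsson algebras. Khoroshkin, Nazarov and Papi \cite{KNP} then wrote these operators explicitly. They proved that the normalized operator is regular whenever a certain weight $\lambda+\rho$ is dominant, and that its image is then irreducible, or in one exceptional case a sum of two irreducible modules. Two restrictions remain in their theorem. Dominance is only a sufficient condition. Also, for $\g_n=\so_n$ the construction gives only those modules on which the action of $\so_n$ integrates to the group $\mathrm{SO}_n$.

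The present article removes both restrictions. In Subsection 1.3 we define an explicit intertwining operator, with $V$ either trivial or a spinor module. Theorem \ref{main} finds the exact set of its poles. It shows that the operator is regular precisely when \eqref{prod} is generated by its top vector, and that the image is irreducible at every regular point; in the exceptional case there are two generators and two summands. Theorem \ref{all} shows that all irreducible finite-dimensional modules arise in this way, integrable or not. There we leave out only $\g_n=\so_2$, for which every irreducible module was already realized in \cite{M1}. For the analogous results in the untwisted case see \cite{AK} and \cite[Introduction]{KNP}.

We then go beyond fundamental modules. An irreducible $\Y(\gl_n)$-module is called \emph{real} if its tensor square is irreducible. Let $V$ be any irreducible $\Y(\g_n)$-module, and let $L_1,\dots,L_m$ be irreducible, all but at most one of them real. Theorem \ref{binary} reduces the irreducibility of \eqref{prod} to that of products of two factors. For $n=2$ irreducibility criteria were given in \cite{M1}. For arbitrary $n$, Mudrov \cite{Mu} proved irreducibility at generic parameters for products of modules attached to skew Young diagrams; see \cite{ALPV} for recent results of this generic kind on quantum symmetric pairs. In the untwisted case the reduction to two factors is due to Nazarov and Tarasov \cite{NT} for skew diagrams, and to Hernandez \cite{H} for quantum affine algebras; see also \cite{GM}. The theorem in \cite{H} has no reality assumption. We have not been able to remove that assumption from Theorem \ref{binary}. Theorems \ref{main} and \ref{all} need no such assumption.

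Our proofs do not use the irreducibility theorems of \cite{KN,KNP}. They start from the fact that the $R$-matrix of a real module with itself degenerates to a permutation. This idea was used in \cite{NT}, for twisted Yangians in \cite{Mu}, and by Kang, Kashiwara, Kim and Oh \cite{KKKO} to study heads of tensor products. In the twisted case a second $R$-matrix enters the argument, and that one may degenerate too. Section 2 treats the case when this does no harm. Section 3 handles the degeneration and proves Theorem \ref{binary}. Section 4 proves Theorems \ref{main} and \ref{all}.

\section{Representations of twisted Yangians}

\noindent\textbf{1.1.}
Let $n\ge2$ and $l=[n/2]$. Write $\bar\imath=n+1-i$. Put $\theta_i=-1$ if $\g_n=\spp_n$ and $i>l$, and $\theta_i=1$ otherwise. For an $n\times n$ matrix $X$ over any algebra, let $\widetilde X$ be the matrix with $ij$ entry $\theta_i\theta_jX_{\bar\jmath\,\bar\imath}$. Then $\g_n$ consists of all $X\in\gl_n$ with $\widetilde X=-X$. The letter $P$ always denotes the permutation of two equal tensor factors. On $\CC^n\ot\CC^n$ put $R(x)=1-Px^{-1}$.

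The algebra $\Y(\gl_n)$ is generated by the entries of the coefficients of an $n\times n$ matrix series $T(x)=1+T^{(1)}x^{-1}+T^{(2)}x^{-2}+\cdots$, subject to
\begin{equation}\label{rtt}
R(x-y)\,T_{[1]}(x)\,T_{[2]}(y)=T_{[2]}(y)\,T_{[1]}(x)\,R(x-y)\,.
\end{equation}
Subscripts in square brackets refer to the two copies of $\CC^n$. The map $T(x)\mapsto T^\si(x)=\widetilde T(-x)$ is an automorphism. The subalgebra $\Y(\g_n)$ is generated by the entries of the coefficients of $S(x)=T^\si(x)T(x)$. This matrix satisfies the reflection equation
\begin{equation}\label{refl}
R(x-y)\,S_{[1]}(x)\,\widetilde R(-x-y)\,S_{[2]}(y)=S_{[2]}(y)\,\widetilde R(-x-y)\,S_{[1]}(x)\,R(x-y)\,,
\end{equation}
where the tilde is applied in the first factor. The entries of $T^{(1)}$ and $S^{(1)}$ span copies of $\gl_n$ and $\g_n$.

All modules will be finite-dimensional. We write $T_L(x)$ and $S_W(x)$ for the matrices of operators on a $\Y(\gl_n)$-module $L$ and on a $\Y(\g_n)$-module $W$. Tensor products are defined by
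\begin{equation}\label{cop}
T_{L\ot M}(x)=T_L(x)\,T_M(x)\,,\qquad S_{W\ot L}(x)=T^\si_L(x)\,S_W(x)\,T_L(x)\,.
\end{equation}
The modules $L_z$ and $L^\si$ are given on the space $L$ by $T_L(x-z)$ and $T_L^\si(x)$. We put $L_z^\si=(L_z)^\si=(L^\si)_{-z}$. We identify the underlying spaces of $L\ot M$ and $M\ot L$, so that an operator always acts on the tensor factors named in its notation. Then $(L\ot M)^\si=M^\si\ot L^\si$.

Two modules are \emph{similar} if they become equivalent after multiplying $T(x)$ by a series $f(x)\in1+x^{-1}\CC[[x^{-1}]]$, or $S(x)$ by $f(x)f(-x)$. Doing this to a tensor factor does not change the submodules of the product.

For $0<k<n$ and $t\in\CC$, the \emph{fundamental} module $\Phi^k_t$ is the space $\Lambda^k(\CC^n)$ with $T(x)=1+E/(x-t)$. Here the $ij$ entry of $E$ is the action of the matrix unit $E_{ij}$. For $\g_n=\so_n$, the \emph{spinor} module is the irreducible $\so_n$-module of highest weight $(\frac12,\dots,\frac12)$ with $S(x)=1+F/(x+\frac12)$. Here the $ij$ entry of $F$ is the action of $E_{ij}-E_{\bar\jmath\,\bar\imath}$.

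For $\g_n=\so_{2l}$ let $g\in\mathrm O_n$ exchange the basis vectors $e_l$ and $e_{l+1}$ of $\CC^n$ and fix the others. Conjugating $S(x)$ by $g$ is an automorphism of $\Y(\so_{2l})$, denoted by $\sharp$.

\sub{1.2}
Let $h=\sum_i(n+1-2i)E_{ii}\in\g_n$. We will use the following known facts. Unless indicated otherwise, see \cite{M1} or \cite[Chapters 3 and 4]{M2}.

\smallskip
(F1) On an irreducible module of $\Y(\gl_n)$ or $\Y(\g_n)$ the element $h$ is diagonalizable. Its eigenvalues differ by integers, and the greatest one is simple. The same then holds for tensor products of irreducible modules. We call the corresponding eigenvector the \emph{top vector}. It is an eigenvector of all $T_{ii}(x)$, respectively $S_{ii}(x)$. The eigenvalues of $S_{ii}(x)$ with $i>n/2$ form the \emph{highest weight}. An irreducible $\Y(\g_n)$-module is determined by its highest weight.

\smallskip
(F2) Let $T_{ii}(x)$ have the eigenvalue $\lambda_{ai}(x)$ on the top vector of $L_a$. For $i>n/2$, the $i$th component of the highest weight of \eqref{prod} is that of $V$ multiplied by $\prod_a\lambda_{ai}(x)\lambda_{a\bar\imath}(-x)$.

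\smallskip
(F3) The module $\Phi^k_t$ embeds into $\Phi^1_{t+k-1}\ot\dots\ot\Phi^1_t$, and $(\Phi^k_t)^\si$ is similar to $\Phi^{n-k}_{1-t}$ \cite[Lemmas 2.1 and 2.3]{KNP}. Any irreducible $\Y(\gl_n)$-module is similar to the composition factor containing the top vector in some tensor product of fundamental modules.

\smallskip
(F4) Let $\g_n\ne\so_2$. Up to similarity, and for $\g_n=\so_{2l}$ up to $\sharp$, any irreducible $\Y(\g_n)$-module has the same highest weight as some module \eqref{prod} where $m\ge0$, all $L_a$ are fundamental, and $V$ is trivial or the spinor module. This is the classification \cite[Theorems 4.8, 5.9, 6.7]{M1}, restated with the help of (F2).

\smallskip
Every irreducible module, also for $\g_n=\so_2$, is similar to one on which $T(x)$ or $S(x)$ is a rational function of $x$. From now on all modules are assumed to have this property.

\sub{1.3}
Consider three cases, named after the types of the root systems involved:
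\begin{center}
(B) $\g_n=\so_n$, $V$ spinor;\qquad (C) $\g_n=\spp_n$, $V$ trivial;\qquad (D) $\g_n=\so_n$, $V$ trivial.
\end{center}
Fix $\nu_1,\dots,\nu_m\in\{1,\dots,n-1\}$ and let $v\in\CC^m$ vary. Put
\[
u_a=v_a+\nu_a-n/2\,,\qquad d_a=\min(\nu_a,n-\nu_a)\,,\qquad L_a=\Phi^{\nu_a}_{v_a+1/2}\,.
\]
Define two $\Y(\g_n)$-modules on the same vector space,
\[
\M=V\ot L_1\ot\dots\ot L_m\,,\qquad \M'=V\ot L_1^\si\ot\dots\ot L_m^\si\,.
\]
They have the same top vector $\zeta$. Call $v$ \emph{exceptional} if we are in case (D) and $u_a=v_a=0$ for some $a$. Then $n$ is even, and $g$ acts diagonally on the space $\M$.

The \emph{positive coroots} are the linear functions $\al$ on $\CC^m$ listed below, where $\ep_a$ is the $a$th coordinate. To each of them we attach a number $d_\al$ and a module $M_\al$.
\[
\begin{array}{l|c|c}
\qquad\qquad\al&d_\al&M_\al\\ \hline
\ep_a-\ep_b\,,\ a<b&\min(d_a,d_b)&L_a\ot L_b\\
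-\ep_a-\ep_b\,,\ a<b&\min(d_a,d_b)&L_a^\si\ot L_b\\
-2\ep_b\ \text{ in case (B)}&d_b&V\ot L_b\\
-\ep_b\ \text{ in case (C)}&[d_b/2]&V\ot L_b
\end{array}
\]
Their negatives are the negative coroots, and $d_{-\al}=d_\al$. For any coroot $\al$ the numbers $\al(u)$ and $\al(v)$ differ by an integer. Let $p_\al$ be the greater of the two and $q_\al$ the smaller. Call $\al$ \emph{critical} if
\[
p_\al\in\{-1,-2,\dots,-d_\al\}\,.
\]

Restrict $M_\al$ to $\gl_n$ in the first two rows of the table, and to $\g_n$ in the last two. It becomes a sum $U_0\oplus\dots\oplus U_{d_\al}$ of pairwise non-equivalent irreducible modules, listed in Subsection 4.1. We number them so that their highest weights decrease lexicographically. Let $J_\al$ act on $U_d$ as multiplication by
\begin{equation}\label{eig}
\prod_{i=1}^d\frac{q_\al-i}{p_\al+i}\,,
\end{equation}
and trivially on the other tensor factors of $\M$. Let $J_b$ stand for $J_{-2\ep_b}$, $J_{-\ep_b}$, $1$ in the cases (B), (C), (D) respectively. Define a rational function of $v$ by
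\begin{gather}
J(v)=K_1\cdots K_m\,,\label{J}\\
K_b=J_{-\ep_{b-1}-\ep_b}\cdots J_{-\ep_1-\ep_b}\cdot J_b\cdot J_{\ep_1-\ep_b}\cdots J_{\ep_{b-1}-\ep_b}\,.\notag
\end{gather}

\begin{theorem}\label{main}
For any $v\in\CC^m$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] no positive coroot is critical;
\item[\rm(ii)] the rational function $J$ is regular at $v$;
\item[\rm(iii)] $\M$ is generated by $\zeta$, or by $\zeta$ and $g\zeta$ if $v$ is exceptional.
\end{itemize}
Under these conditions $J(v)$ is an intertwining operator $\M\to\M'$ fixing $\zeta$. If $v$ is not exceptional, its image is irreducible. If $v$ is exceptional, its image is the direct sum of two non-equivalent irreducible modules, generated by $\zeta$ and $g\zeta$.
\end{theorem}

\begin{theorem}\label{all}
Let $\g_n\ne\so_2$. Up to similarity, and for $\g_n=\so_{2l}$ up to $\sharp$, every irreducible finite-dimensional $\Y(\g_n)$-module is one of the irreducible modules given by Theorem \ref{main}.
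\end{theorem}

The automorphism $\sharp$ matters only in case (B), where it amounts to replacing $V$ by the other half-spinor module.

In the notation of \cite{KNP}, where cases (C) and (D) are treated, $u=\lambda+\rho$ and $v=\mu+\rho$. In those cases our $J(v)$ is their $J(\mu)$, since for generic $v$ only one intertwining operator fixes $\zeta$. Dominance of $\lambda+\rho$ means that $\al(u)\ne-1,-2,\ldots$ for all positive $\al$, and this implies (i). It excludes infinitely many hyperplanes for each $\al$, while (i) excludes exactly $d_\al$ of them. Our exceptional case includes the requirement $\nu_a=n/2$; it is the case $Q_l(0)=0$ of \cite[Subsection 1.5]{KNP}.

\sub{1.4}
Now let the tensor factors be more general. The real modules include the fundamental ones, see Lemma \ref{full}. They also include all modules attached to skew Young diagrams \cite{NT}, and hence all irreducible evaluation modules.

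\begin{theorem}\label{binary}
Let $V$ be any irreducible $\Y(\g_n)$-module. Let $L_1,\dots,L_m$ be irreducible $\Y(\gl_n)$-modules, all but at most one of them real. Then \eqref{prod} is irreducible if and only if all the $\Y(\g_n)$-modules $V\ot L_a$, and all the $\Y(\gl_n)$-modules $L_a\ot L_b$ and $L_a^\si\ot L_b$ with $a<b$, are irreducible.
\end{theorem}

\begin{corollary}\label{irr}
The module $\M$ of Subsection 1.3 is irreducible if and only if $v$ is not exceptional and no coroot, positive or negative, is critical.
\end{corollary}

\section{Intertwining operators}

\noindent\textbf{2.1.}
For a module $M$ of either algebra, let $\B_M$ be the image of that algebra in $\End M$. It is generated by the entries of the values of $T_M(x)$, or of $S_M(x)$, at regular points $x$.

\begin{lemma}\label{generic}
Let $M,X$ be $\Y(\gl_n)$-modules and $W$ a $\Y(\g_n)$-module. If $|z|$ is large, then
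\[
\B_{M\ot X_z}=\B_{X_z\ot M}=\B_M\ot\B_X\,,\qquad \B_{W\ot X_z}=\B_{W\ot X_z^\si}=\B_W\ot\B_X\,.
\]
\end{lemma}

\begin{proof}
Consider $W\ot X_z$; the other cases are alike. By \eqref{cop} its algebra lies in $\B_W\ot\B_X$. For fixed $x$ and $z\to\infty$ we have
\[
S_{W\ot X_z}(x)\to S_W(x)\,,\qquad S_{W\ot X_z}(x+z)=T^\si_X(x+2z)\,S_W(x+z)\,T_X(x)\to T_X(x)\,.
\]
So each vector of a basis of $\B_W\ot\B_X$ is a limit of elements of $\B_{W\ot X_z}$. For large $|z|$ these elements are linearly independent.
\end{proof}

\sub{2.2}
The next proposition is a form of the fusion procedure. Its counterpart for quantum symmetric pairs is the tensor $K$-matrix of \cite{AV}.

\begin{proposition}\label{RK}
Let $X$ be an irreducible $\Y(\gl_n)$-module. For all $\Y(\gl_n)$-modules $M$ and $\Y(\g_n)$-modules $W$ there are rational functions $R_{M,X}(z)$ and $K_{W,X}(z)$, equal to $1$ at $z=\infty$, with the following properties.
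\begin{itemize}
\item[\rm(a)] Their values intertwine $M\ot X_z\to X_z\ot M$ and $W\ot X_z\to W\ot X_z^\si$ respectively.
\item[\rm(b)] They commute with module homomorphisms $M\to M'$ and $W\to W'$. In particular, $K_{W,X}(z)$ preserves $N\ot X$ for each submodule $N\subset W$.
\item[\rm(c)] We have $R_{M_y,X}(z)=R_{M,X}(z-y)$ and $R_{M\ot M',X}(z)=R_{M,X}(z)R_{M',X}(z)$, and
\begin{equation}\label{Kprod}
K_{W\ot M,X}(z)=R_{M^\si,X}(z)\,K_{W,X}(z)\,R_{M,X}(z)\,.
\end{equation}
\end{itemize}
\end{proposition}

Applying $\si$ to (a) shows that $R_{M^\si,X}(z)$ is also an intertwining operator
\begin{equation}\label{twist}
X_z^\si\ot M\to M\ot X_z^\si\,.
\end{equation}

\begin{proof}
Call a module $X$, irreducible or not, \emph{admissible} if such functions exist. This depends only on the similarity class of $X$. The space $\CC^n$ with $T(x)=R(x-t)$ is a module equivalent to $(\Phi^1_{-t})^\si$. It is admissible: take $R_{M,X}(z)=T_M(z+t)$ and $K_{W,X}(z)=S_W(z+t)$. Then (a) is \eqref{rtt} and \eqref{refl}, (b) is clear, and (c) follows from \eqref{cop}.

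Let $X$ and $X'$ be admissible. Put
\[
R_{M,X\ot X'}(z)=R_{M,X'}(z)R_{M,X}(z)\,,\qquad
K_{W,X\ot X'}(z)=K_{W,X'}(z)R_{X^\si,X'}(2z)K_{W,X}(z)\,.
\]
All properties except \eqref{Kprod} are immediate. Property (b) for $X'$, applied to the homomorphism \eqref{twist}, gives
\[
R_{M,X'}(z)\,R_{X^\si,X'}(2z)\,R_{M^\si,X}(z)=R_{M^\si,X}(z)\,R_{X^\si,X'}(2z)\,R_{M,X'}(z)\,.
\]
Expand $K_{W\ot M,X\ot X'}(z)$ into seven factors by using \eqref{Kprod} for $X$ and $X'$. Apply the last relation to the middle three, and then exchange operators acting on different tensor factors. The result is \eqref{Kprod} for $X\ot X'$. So $X\ot X'$ is admissible.

Now let $L$ be a composition factor of multiplicity one in an admissible module $X$. Choose a primitive idempotent $e\in\B_X$ with $eL\ne0$. Then $\dim eX=1$, and $L=X_1/(X_1\cap X_2)$ where
\[
X_1=\B_X\,eX\,,\qquad X_2=\{\eta\in X: e\,\B_X\eta=0\}\,.
\]
By Lemma \ref{generic}, for large $|z|$ the spaces $N_i(z)=K_{W,X}(z)(W\ot X_i)$ are $\B_W\ot\B_X$-submodules. They tend to $W\ot X_i$ as $z\to\infty$. The rank of $1\ot e$ on $N_i(z)$ equals its trace there, so it is constant near $z=\infty$. Hence $1\ot e$ kills $N_2(z)$, and $N_1(z)$ contains $W\ot eX$. This gives $N_2(z)\subset W\ot X_2$ and $N_1(z)\supset W\ot X_1$, and both are equalities by dimension. The same argument applies to $R_{M,X}(z)$. The induced operators make $L$ admissible.

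The $\gl_n$-module $\Lambda^k(\CC^n)$ occurs once in $(\CC^n)^{\ot k}$. So (F3) shows first that the fundamental modules are admissible, and then that all irreducible modules are.
\end{proof}

Suppose $M$ and $W$ are tensor products of irreducible modules. Our operators commute with $h$, so they multiply the top vectors by non-zero rational functions. Dividing by these functions we get the \emph{normalized} operators $\bar R_{M,X}(z)$ and $\bar K_{W,X}(z)$. They still satisfy \eqref{Kprod}.

Let $\rr_{M,X}$ and $\kk_{W,X}$ be the leading coefficients of the Laurent expansions of $R_{M,X}(z)$ and $K_{W,X}(z)$ at $z=0$. They are non-zero intertwining operators $M\ot X\to X\ot M$ and $W\ot X\to W\ot X^\si$. Each of them is invertible if its source is irreducible.

\sub{2.3}
Let $L$ be irreducible, and write $T=T_L$. In $W\ot L\ot L$ we number the factors $0,1,2$. Put $\rr=\rr_{L^\si,L}$. Let $\A_L$ be the smallest subspace of $\End L$ such that $\rr P\in\A_L\ot\End L$. It is non-zero. By \eqref{twist} we have $\rr\,T_2^\si T_1=T_1T_2^\si\,\rr$. Therefore
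\[
T_1^{-1}\,(\rr P)\,T_1^\si=T_2^\si\,(\rr P)\,T_2^{-1}\,.
\]
The entries of the right hand side lie in $\A_L\ot\End L$. Hence
\begin{equation}\label{Astable}
\text{the entries of }\ T(x)^{-1}A\,T^\si(x)\ \text{ lie in $\A_L$ for every $A\in\A_L$.}
\end{equation}

\begin{lemma}\label{key}
Let $N$ be a submodule of $W\ot L$.
\begin{itemize}
\item[\rm(a)] The space $W'=\{w\in W:w\ot L\subset N\}$ is a submodule of $W$.
\item[\rm(b)] If $L$ is real, then $(1\ot A)\,\kk_{W,L}(N)\subset N$ for all $A\in\A_L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $|x|$ be large. Then $T(x)$ maps $\CC^n\ot W'\ot L$ onto itself. By \eqref{cop}, $T^\si(x)S_W(x)$ maps this space into $\CC^n\ot N$. Thus
\[
\textstyle\sum_p S_{pj}(x)\,w\ot T^\si_{ip}(x)\,\eta\in N
\]
for all $w\in W'$, $\eta\in L$ and all $i,j$. The transpose of $T^\si(x)$ is close to $1$, so there are operators $Z_{iq}$ on $L$ with $\sum_iT^\si_{ip}(x)Z_{iq}=\delta_{pq}$. Replace $\eta$ by $Z_{iq}\eta$ and sum over $i$. We get $S_{qj}(x)w\ot\eta\in N$.

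(b) By Proposition \ref{RK}, the space $N\ot L$ is preserved by
\[
K_{W\ot L,L}(z)=R_{L^\si,L}(z)_{12}\,K_{W,L}(z)_{02}\,R_{L,L}(z)_{12}\,.
\]
The product of the three leading coefficients is a Laurent coefficient of this function, so it also preserves $N\ot L$. As $L\ot L$ is irreducible, $\rr_{L,L}$ is a multiple of $P$. So $N\ot L$ is preserved by $\rr_{12}\,(\kk_{W,L})_{02}\,P_{12}=(\rr P)_{12}\,(\kk_{W,L})_{01}$. Now take matrix elements in the factor $2$.
\end{proof}

Part (a) of the next proposition is a twisted analogue of the main theorem of \cite{KKKO}.

\begin{proposition}\label{head}
Let $L$ be real and $\A_L=\End L$.
\begin{itemize}
\item[\rm(a)] If $W$ is irreducible, then the kernel of $\kk_{W,L}$ is the only maximal submodule of $W\ot L$.
\item[\rm(b)] Let $W$ be a tensor product of irreducible modules, generated by its top vector. If $\bar K_{W,L}(z)$ is regular at $z=0$, then $W\ot L$ is generated by its top vector.
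\end{itemize}
\end{proposition}

\begin{proof}
For any submodule $N$, Lemma \ref{key} gives $\kk_{W,L}(N)\subset W'\ot L\subset N$. In (a), either $W'=0$ and $\kk_{W,L}(N)=0$, or $N=W\ot L$. In (b), let $N$ be generated by the top vector. The operator $\kk_{W,L}$ is proportional to $\bar K_{W,L}(0)$, which fixes this vector. So $W'$ contains the top vector of $W$, and $W'=W$.
\end{proof}

\section{Irreducible tensor products}

\noindent\textbf{3.1.}
In general $\A_L$ is smaller than $\End L$. We deal with this by passing to prime modules. An irreducible $\Y(\gl_n)$-module $L$ with $\dim L>1$ is \emph{prime} if it is not a tensor product of two modules of smaller dimension. For $b\in\End L$ put $\phi(b)=T(x)^{-1}\,b\,T(x)$. Call a unital subalgebra $\B\subset\End L$ \emph{stable} if the entries of $\phi(b)$ lie in $\B$ for all $b\in\B$.

\begin{proposition}\label{prime}
If $L$ is prime, the only stable subalgebras are $\CC$ and $\End L$.
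\end{proposition}

\begin{proof}
We first show that a stable $\B$ is simple, by adapting the classical argument that derivations preserve the radical. Let $\partial^{(s)}_{ij}(b)$ be the coefficient of $x^{-s}$ in the $ij$ entry of $\phi(b)$. Since $\phi$ is multiplicative, for $\partial=\partial^{(s)}_{ij}$ with $s\ge1$ we have
\begin{equation}\label{leib}
\partial(ab)=\partial(a)\,b+a\,\partial(b)+\sum_{0<r<s}\sum_p\partial^{(r)}_{ip}(a)\,\partial^{(s-r)}_{pj}(b)\,.
\end{equation}
Let $I$ be the annihilator of an irreducible $\B$-submodule of $L$, so that $\B/I$ is a matrix algebra. Choose $q\ge1$ with $I^q=I^{q+1}$. We prove $\partial(I)\subset I$ by induction on $s$.

By \eqref{leib} and the induction assumption, $I+\partial(I)$ is an ideal. Apply $\partial^q$ to a product of elements of $I$ and expand. At each of the $q$ steps, either one factor receives $\partial$, or the factors receive only operators of lower order. A factor that never receives $\partial$ stays in $I$. Hence $\partial^q(I^{q+1})\subset I$, and
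\[
\partial^q(a_1\cdots a_q)\equiv q!\,\partial(a_1)\cdots\partial(a_q)\mod I\qquad\text{for } a_1,\dots,a_q\in I\,.
\]
As $I^q=I^{q+1}$, the ideal $(I+\partial(I))/I$ of $\B/I$ is nilpotent, hence zero. This completes the induction. Now the relation $b\,T(x)=T(x)\phi(b)$ shows that the vectors killed by $I$ form a submodule of $L$. It is non-zero, so $I=0$.

Thus $L=L'\ot L''$ as a vector space, with $\B=1\ot\End L''$. Since $\partial_{ij}^{(1)}(b)=[b,E_{ij}]$, the Lie algebra $\sll_n$ normalizes $\B$. All derivations of $\B$ are inner, so $L=L'\ot L''$ is a tensor product of $\sll_n$-modules. Let $e_{pq}$ be matrix units of $\End L''$, and put
\[
T''(x)=(\dim L'')^{-1}\textstyle\sum_{p,q}e_{pq}\,\phi(e_{qp})\,,\qquad T'(x)=T(x)\,T''(x)^{-1}\,.
\]
Then $T''(\infty)=1$, and $b\,T''(x)=T''(x)\phi(b)$ for $b\in\B$. So the entries of $T'(x)$ commute with $\B$, that is they lie in $\End L'$. Let $\sll_n$ act on the matrix space $\CC^n$ by the dual of the defining representation. Then $T(x)$ commutes with the diagonal action of $\sll_n$, and hence so do $T''(x)$ and $T'(x)$.

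It remains to prove \eqref{rtt} for $T'$ and $T''$; primality then forces $\dim L'=1$ or $\dim L''=1$. Put $\check R=PR(x-y)$ and $Z'(x,y)=T'_{[1]}(x)T'_{[2]}(y)$, and define $Z''$ likewise. The relation \eqref{rtt} for $T=T'T''$ reads
\[
Z'(y,x)^{-1}\,\check R\,Z'(x,y)=Z''(y,x)\,\check R\,Z''(x,y)^{-1}\,.
\]
The common value $Q$ of the two sides acts trivially on both $L'$ and $L''$, and commutes with $\sll_n$. So $Q=f_+\check R$ on the symmetric square of $\CC^n$ and $Q=f_-\check R$ on the exterior square, for some rational functions $f_\pm(x,y)$.

On each eigenspace of $h$ in $\CC^n\ot\CC^n\ot L''$, the determinant of $Z''(x,y)$ is symmetric in $x$ and $y$, because $T''_{[2]}=PT''_{[1]}P$. So $Q$ and $\check R$ have the same determinant there. On the top eigenspace $P=1$, hence $f_+$ is a root of unity. The determinant on the whole space then shows that $f_-$ is a root of unity too. Both $(x-y)Q$ and $(x-y)\check R$ equal $-1$ at $x=y$. Thus $f_\pm=1$ and $Q=\check R$, which is \eqref{rtt} for $T'$ and $T''$.
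\end{proof}

\sub{3.2}
Call an irreducible module $L$ \emph{self-conjugate} if $L^\si$ is similar to $L$. This means that
\begin{equation}\label{self}
A\,T^\si(x)\,A^{-1}=c(x)\,T(x)
\end{equation}
for an invertible operator $A$ on $L$ and a scalar function $c(x)$. The proof below begins with the usual Harder--Narasimhan argument for representations of quivers.

\begin{proposition}\label{tight}
Let $L$ be prime and not self-conjugate. Let $U$ be a finite-dimensional vector space. Suppose that $N',N\subset U\ot L$ have equal dimensions and $(1\ot\A_L)N'\subset N$. Then $N=U'\ot L$ for a subspace $U'\subset U$.
\end{proposition}

\begin{proof}
By a \emph{pair} in $U\ot L$ we mean two subspaces $(N',N)$ with $(1\ot\A_L)N'\subset N$. Its \emph{defect} is $\dim N-\dim N'$. The sum and the intersection of two pairs are pairs, with the same total defect as the original two. So the pairs of least defect are closed under intersection, and there is a smallest one among them. Denote it by $(N_0',N_0)$ when $U=\CC$. For any $U$ the smallest pair is $\mathrm{GL}(U)$-invariant, so it is $U$ tensored with a pair in $L$. Therefore it equals $(U\ot N_0',U\ot N_0)$.

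Let $|x|$ be large. By \eqref{Astable}, any pair $(N',N)$ in $U\ot L$ gives a pair
\begin{equation}\label{move}
\bigl(\,T^\si(x)(\CC^n\ot N')\,,\ T(x)(\CC^n\ot N)\,\bigr)
\end{equation}
in $\CC^n\ot U\ot L$, with both dimensions multiplied by $n$. For $(N_0',N_0)$ the pair \eqref{move} has the least defect. So it contains $(\CC^n\ot N_0',\CC^n\ot N_0)$, and then equals it by dimension. Hence $N_0'$ and $N_0$ are submodules of $L$. A negative defect would give $N_0'=L$ and $N_0=0$, which is impossible as $\A_L\ne0$. So all defects are non-negative. Call a pair of defect zero \emph{tight}. Intersections of tight pairs are tight.

Let $\B$ consist of all $b\in\End L$ such that $1\ot b$ preserves $N$ for every $U$ and every tight pair $(N',N)$ in $U\ot L$. If $(N',N)$ is tight then so is \eqref{move}. Thus $\phi(b)$ preserves $\CC^n\ot N$ for $b\in\B$, and the algebra $\B$ is stable. We must show that $\B=\End L$. If not, then $\B=\CC$ by Proposition \ref{prime}.

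Take $U=L^*$ and identify $U\ot L$ with $\End L$, so that $1\ot b$ becomes left multiplication by $b$. Let $(N_1',N_1)$ be the smallest tight pair there with $1\in N_1$. We claim that $N_1\subset\B$. Let $(N',N)$ be any tight pair and $\eta\in N$. Consider the map $\psi:b\mapsto(1\ot b)\eta$. The preimage of $(N',N)$ under $\psi$ is a pair. It has the same defect as the intersection of $(N',N)$ with the tight pair $(\operatorname{Im}\psi,\operatorname{Im}\psi)$, so it is tight. Hence $\psi(N_1)\subset N$, which proves the claim.

So $N_1=\CC\cdot1$, and $N_1'$ is spanned by one operator $b$. Since defects are non-negative, $\A_L\,b=\CC\cdot1$. Thus $b$ is invertible and $\A_L$ is spanned by $A=b^{-1}$. By \eqref{Astable} we get $AT^\si(x)A^{-1}=T(x)c(x)$ for a matrix $c(x)$ with scalar entries. The coefficients of $x^{-1}$ in $AT^\si(x)A^{-1}$ and in $T(x)$ give two actions of $\sll_n$ on $L$ which differ by scalars, and so coincide. Therefore $c(x)$ commutes with $\sll_n$ and is a scalar. So $L$ is self-conjugate, a contradiction.
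\end{proof}

\sub{3.3}
Now suppose that \eqref{self} holds. Then also $AT(x)A^{-1}=c(-x)T^\si(x)$, and so $A^2T(x)A^{-2}=c(x)c(-x)T(x)$. Taking determinants gives $c(x)c(-x)=1$. By \eqref{cop} the operator $A$ intertwines $W\ot L^\si\to W\ot L$. Thus $A\,\kk_{W,L}$ is an endomorphism of $W\ot L$.

Let $M$ be irreducible. By \eqref{twist}, the operator $AR_{M^\si,L}(z)A^{-1}$ intertwines $L_{-z}\ot M\to M\ot L_{-z}$. By Lemma \ref{generic} and the Schur lemma it is proportional to $R_{M,L}(-z)^{-1}$. So up to a non-zero scalar rational function, \eqref{Kprod} becomes
\begin{equation}\label{AK}
A\,K_{W\ot M,L}(z)=R_{M,L}(-z)^{-1}\cdot A\,K_{W,L}(z)\cdot R_{M,L}(z)\,.
\end{equation}

\begin{theorem}\label{one}
Let $W$ be irreducible, and let $L$ be prime and real. If $L$ is not self-conjugate, then $W\ot L$ is irreducible if and only if $\kk_{W,L}$ is invertible. If $L$ is self-conjugate, then $W\ot L$ is irreducible if and only if $A\,\kk_{W,L}$ is a scalar.
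\end{theorem}

\begin{proof}
Both conditions are necessary by the Schur lemma. Let $N\subset W\ot L$ be a submodule. By Lemma \ref{key}(a) it suffices to show that $1\ot\End L$ preserves $N$. In the first case this follows from Lemma \ref{key}(b) and Proposition \ref{tight} with $N'=\kk_{W,L}(N)$.

Consider the second case. After multiplication by scalar functions we have
\[
P\,R_{L,L}(z)=1+zH+\cdots,\qquad A\,K_{W,L}(z)=1+zG+\cdots.
\]
For $M=L$ the right hand side of \eqref{AK} is then $1+z\,(2H_{12}+G_{01})+\cdots$. It preserves $N\ot L$. Let $f$ be a linear function on $\End L$ with $f(1)=0$, and put $H_f=(\mathrm{id}\ot f)(H)$. Applying $f$ in the factor $2$, we see that $1\ot H_f$ preserves $N$. Let $\B$ be the unital algebra generated by all such $H_f$. We will show that $\B=\End L$.

The operator $PR_{L,L}(z)$ intertwines $T_1(x)T_2(x-z)$ with $T_1(x-z)T_2(x)$. The terms linear in $z$ give the well known Sutherland relation
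\begin{equation}\label{suth}
T_1^{-1}H\,T_1+T_1^{-1}\dot T_1=T_2\,H\,T_2^{-1}+\dot T_2\,T_2^{-1}\,,
\end{equation}
where the dot means $d/dx$. Apply $\mathrm{id}\ot f$ to the $ij$ entry. On the left we get the $ij$ entry of $\phi(H_f)$. On the right we get a scalar plus $H_{f'}$, where $f'(b)=f((TbT^{-1})_{ij})$ and so $f'(1)=0$. Hence $\B$ is stable. By Proposition \ref{prime} it remains to exclude $\B=\CC$.

If $\B=\CC$, then $H=a\ot1+1\ot b$ for some $a,b$. Separate in \eqref{suth} the terms acting on the factors $1$ and $2$. We find that $\gamma=T^{-1}aT-a+T^{-1}\dot T$ has scalar entries. Write $\gamma=\gamma^{(1)}x^{-1}+\gamma^{(2)}x^{-2}+\cdots$ and use $\dot T=[T,a]+T\gamma$. The coefficient of $x^{-1}$ gives $[E_{ij},a]+\gamma^{(1)}_{ij}=0$. Taking traces, both terms vanish. The coefficient of $x^{-2}$ then gives
\[
-E_{ii}=[\,T^{(2)}_{ii},a\,]+\gamma^{(2)}_{ii}\,.
\]
Both $T_{ii}^{(2)}$ and $a$ preserve each $\gl_n$-weight space of $L$. Taking traces on these spaces, we see that $L$ has only one weight. By (F1) then $\dim L=1$, a contradiction.
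\end{proof}

\sub{3.4}
We now prove Theorem \ref{binary}. If a tensor product of $\Y(\gl_n)$-modules is irreducible, then so is the product of any two adjacent factors. Their operator $\rr$ is then invertible, so they can be exchanged. Hence any of the factors, taken in any order, have an irreducible product.

Similarly, let \eqref{prod} be irreducible. Then $V\ot L_1$ and all $L_a\ot L_{a+1}$ are irreducible. So we get an equivalent module if we exchange adjacent factors, or replace $L_1$ by $L_1^\si$. Repeating these steps, we can bring $L_a\ot L_b$ or $L_a^\si\ot L_b$ to the first two places. This proves that the conditions are necessary, without any use of reality.

Conversely, assume the conditions. They do not depend on the order of the $L_a$, because $(L_a^\si\ot L_b)^\si=L_b^\si\ot L_a$. They also allow us to permute the factors of \eqref{prod}. So we may assume that $L_2,\dots,L_m$ are real. Omit those of dimension one, which are similar to the trivial module, and split the others into prime factors. By the previous two paragraphs, these prime factors are real, and the longer list of modules still satisfies the conditions. So we may assume that $L_2,\dots,L_m$ are prime and real.

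Use induction on $m$, the case $m\le1$ being trivial. Put $W=V\ot L_1\ot\dots\ot L_{m-1}$ and $L=L_m$. Then $W$ is irreducible. The operators $\kk_{V,L}$, $\rr_{L_a,L}$ and $\rr_{L_a^\si,L}$ with $a<m$ are invertible. By \eqref{Kprod} the operator $\kk_{W,L}$ is their product, so it is invertible. If $L$ is self-conjugate, then $A\,\kk_{V,L}$ is a scalar. Taking leading coefficients in \eqref{AK} for $M=L_1,\dots,L_{m-1}$ in turn, we find that $A\,\kk_{W,L}$ is a scalar too. In both cases $W\ot L$ is irreducible by Theorem \ref{one}. \qed

\section{Products of fundamental modules}

\noindent\textbf{4.1.}
Return to the notation of Subsection 1.3. We compute the operators for two factors by the tensor product graph method \cite{Mac,DMS}. The outcome is known except in case (B); see \cite{AK} and \cite[Section 3]{KNP}. We treat all the cases together.

\begin{proposition}\label{rank}
{\rm(a)} The operators $\bar R_{L_a,L_b}(z)$, $\bar R_{L_a^\si,L_b}(z)$ and $\bar K_{V,L_b}(z)$ are obtained from $J_{\ep_a-\ep_b}$, $J_{-\ep_a-\ep_b}$ and $J_b$ by replacing $v_b$ with $v_b+z$.

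{\rm(b)} The module $M_\al$ is irreducible if and only if neither $\al$ nor $-\al$ is critical.

{\rm(c)} In case (D) the module $V\ot L_b$ is irreducible unless $u_b=v_b=0$. In that case both irreducible $\so_n$-summands $\Lambda_+$ and $\Lambda_-=g\Lambda_+$ of $\Lambda^l(\CC^n)$ are submodules.
\end{proposition}

We take $\Lambda_+$ to be the summand containing the top vector.

\begin{proof}
By (F3), passing from $L_a$ to $L_a^\si$ amounts, up to similarity, to the change
\begin{equation}\label{flip}
(u_a,v_a,\nu_a)\mapsto(-u_a,-v_a,n-\nu_a)\,.
\end{equation}
So the coroot $-\ep_a-\ep_b$ reduces to $\ep_a-\ep_b$. For the remaining $\al$ write $p=p_\al$ and $q=q_\al$. Let $Y$ and $Y'$ be the coefficients of $x^{-2}$ in $T(x)$ or $S(x)$, on the source $M_\al$ and on the target of the intertwining operator. Let $\equiv$ mean equality modulo matrices with entries from the enveloping algebra of the diagonally acting $\gl_n$ or $\g_n$. We will find a matrix $X$, an operator $C$ acting on each $U_d$ by a scalar $c_d$, and a constant $\tau\ne0$, such that
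\begin{equation}\label{graph}
Y\equiv\tau\,\tfrac{p+q}2\,X+[C,X]\,,\quad\ Y'\equiv\tau\,\tfrac{p+q}2\,X-[C,X]\,,\quad\ c_d-c_{d-1}=\tau\bigl(\tfrac{p-q}2+d\,\bigr)\,.
\end{equation}
Commutators with $C$ are taken entry by entry. We use the standard identities
\begin{equation}\label{sq}
E^2=(n-k+1)E\,,\qquad\Et^{\,2}=(1-k)\Et+k\,,\qquad F^2+F=\tfrac n2F+\tfrac{n-1}4
\end{equation}
on $\Lambda^k(\CC^n)$ and on the spinor module. They follow by writing the entries as quadratic expressions in Clifford generators.

First let $\al=\ep_a-\ep_b$. Let $E',E''$ be the matrices $E$ of the two factors, and put $\Omega=\sum_{i,j}E'_{ij}E''_{ji}$. Then $Y\equiv(v_a-v_b)E'+E'E''$, and $Y'$ has $E''E'$ in place of $E'E''$. We have
\[
E'E''+E''E'\equiv(\nu_a-\nu_b)E'\,,\qquad E'E''-E''E'=-[\Omega,E']\,,
\]
the first relation by \eqref{sq}. By the Pieri rule, the Young diagram of $U_d$ has two columns, of lengths $\max(\nu_a,\nu_b)+d$ and $\min(\nu_a,\nu_b)-d$. Up to a constant, $\Omega$ acts on $U_d$ by the sum of the contents of this diagram. That sum drops by $|\nu_a-\nu_b|+2d$ from $U_{d-1}$ to $U_d$. So \eqref{graph} holds with $X=E'$, $C=-\Omega/2$ and $\tau=1$.

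Next consider $V\ot L_b$. Put $k=\nu_b$, $t=v_b+\frac12$, $X=E+\Et$ and $G=E-\Et$. Put $F=0$ if $V$ is trivial. The diagonal action of $\g_n$ is given by $F+G$. By \eqref{cop},
\[
Y=tX-\tfrac12F+FE-\Et F-\Et E\,,\qquad Y'=tX-\tfrac12F+EF-F\Et-E\Et\,.
\]
Using \eqref{sq} we get
\begin{align*}
Y+Y'&=2tX+(F+G)^2-F^2-F-E^2-\Et^{\,2}\equiv(u_b+v_b)X\,,\\
Y-Y'&=(FX-XF)+\tfrac12(GX-XG)\,.
\end{align*}
Let $\Gamma'=\frac12\sum_{i,j}G_{ij}G_{ji}$ be the Casimir operator of $\g_n$ on $L_b$. Define the Casimir operator $\Gamma$ on $V\ot L_b$ in the same way, with $F+G$ in place of $G$. The commutation relations of $\gl_n$ give
\begin{equation}\label{cas}
[\Gamma-\Gamma',X]=2(FX-XF)\,,\qquad[\Gamma',X]=2(GX-XG)\,.
\end{equation}
In the second relation the reordering terms cancel, as $\sum_r[G_{ir},X_{rj}]+\sum_r[G_{rj},X_{ir}]=0$. Thus $Y-Y'=2[C,X]$ where $C=\Gamma/4-\Gamma'/8$.

In case (C) the highest weight of $U_d$ has $j=d_b-2d$ coordinates equal to $1$, followed by zeros. On $U_d$ we have $\Gamma=\Gamma'=j(n+2-j)$. Since $p-q=n/2-d_b$, we get \eqref{graph} with $\tau=-1$.

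In case (B) the highest weight of $U_d$ has $j=d_b-d$ coordinates equal to $\frac32$, followed by $l-j$ coordinates equal to $\frac12$. For even $n$ its last coordinate is then multiplied by $(-1)^d$. Here $\Gamma'$ is a scalar, while $\Gamma$ drops by $n-2j$ from $U_{d-1}$ to $U_d$. Since $p-q=n-2d_b$, we get \eqref{graph} with $\tau=-\frac12$.

We claim that $X$ has non-zero blocks $U_{d-1}\to U_d$ and $U_d\to U_{d-1}$ for all $d=1,\dots,d_\al$. The entries of $X$ and the diagonal Lie algebra together generate the separate Lie algebra actions on the two tensor factors, with the whole of $\gl_n$ on each exterior power. In case (B) this holds because the commutators of entries of $X$ span the entries of $G$. So together they act irreducibly on $M_\al$. It therefore suffices to show that $X$ has no blocks between $U_d$ and $U_{d'}$ when $d-d'\ge2$.

The entries of $X$ span a quotient of the self-dual module $\mathfrak p$, which is $\gl_n$, $\Lambda^2(\CC^n)$ or $S^2(\CC^n)$ in the three cases just considered. A non-zero block would make $U_{d'}$ a summand of $\mathfrak p\ot U_d$. The two highest weights would then differ by a weight of $\mathfrak p$. This leaves only case (B) with $d'=d-2$. Let $\xi$ be a highest vector of $U_d$, and let $j=d_b-d$. A highest vector of $U_{d-2}$ in $\mathfrak p\ot U_d$ must contain the term $e_{j+1}e_{j+2}\ot\xi$. The simple root vector taking $e_{j+2}$ to $e_{j+1}$ maps this term to $e_{j+1}^2\ot\xi$. The coordinates $j+1$ and $j+2$ of the weight of $\xi$ are equal, so that weight minus this simple root is not a weight of $U_d$. Hence $e_{j+1}^2\ot\xi$ cannot cancel. This contradiction proves the claim.

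By \eqref{graph}, the blocks $U_{d-1}\to U_d$ of $Y$ and $Y'$ are that of $X$ multiplied by $\tau(p+d)$ and $\tau(q-d)$. An intertwining operator acts on each $U_d$ by a scalar $\kappa_d$, so $(p+d)\kappa_d=(q-d)\kappa_{d-1}$. The top vector lies in $U_0$. This gives \eqref{eig}, and proves (a) except for $J_b$ in case (D).

The block $U_d\to U_{d-1}$ of $Y$ is that of $X$ multiplied by $\tau(q-d)$. If neither $\al$ nor $-\al$ is critical, then all $p+d$ and $q-d$ are non-zero, so $M_\al$ is irreducible. Otherwise one of the ratios $\kappa_d/\kappa_{d-1}$ has a zero or a pole at $z=0$. Then the leading coefficient $\rr$ or $\kk$ is not invertible, and $M_\al$ is reducible. This proves (b).

In case (D) the operator $\Gamma=\Gamma'$ is a scalar. By \eqref{cas} the matrices $E$ and $\Et$ commute. So $V\ot L_b$ and $V\ot L_b^\si$ are the same module for every $v_b$, and $\bar K_{V,L_b}(z)=1$ by Lemma \ref{generic}. Further,
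\[
S(x)=1+(xG+Y)/(x^2-t^2)\,,\qquad 2Y\equiv(u_b+v_b)X\,.
\]
So the submodules are the $\gl_n$-submodules if $u_b+v_b\ne0$, and the $\so_n$-submodules if $u_b+v_b=0$. The $\so_n$-module $\Lambda^k(\CC^n)$ is irreducible unless $k=n/2$. This proves (c).
\end{proof}

\begin{lemma}\label{full}
The module $L=L_b$ is real. If $\operatorname{Re}(u_b+v_b)\le0$ and $(u_b,v_b)\ne(0,0)$, then $\A_L=\End L$.
\end{lemma}

\begin{proof}
For $L\ot L$ we have $p=q=0$, so this module is irreducible by Proposition \ref{rank}(b). Write $L=\Phi^k_t$ and $s=n-k+1-t$. By \eqref{sq},
\[
T(-x)^{-1}A\,T^\si(-x)=\Bigl(1+\frac E{x-s}\Bigr)\,A\,\Bigl(1+\frac{\Et}{x-t}\Bigr)\,.
\]
Left multiplication by the entries of $E$ and right multiplication by the entries of $\Et$ are two commuting actions of $\gl_n$. They identify $\End L$ with $\Lambda^k(\CC^n)\ot\Lambda^k(\CC^n)$. So \eqref{Astable} says that $\A_L$ is a non-zero submodule of $\Phi^k_s\ot\Phi^k_t$. By Proposition \ref{rank}(b) the latter is reducible only if $\pm(s-t)\in\{1,\dots,d_b\}$. But $s-t=n/2-u_b-v_b$ has real part at least $n/2$. So reducibility requires $k=n/2$ and $u_b+v_b=0$, that is $u_b=v_b=0$.
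\end{proof}

Corollary \ref{irr} now follows from Theorem \ref{binary} and Proposition \ref{rank}(b),(c).

\sub{4.2}
We turn to Theorem \ref{main}. Put $W_b=V\ot L_1\ot\dots\ot L_b$. By \eqref{Kprod} and Proposition \ref{rank}(a), the function $\bar K_{W_{b-1},L_b}(z)$ is $K_b$ with $v_b$ replaced by $v_b+z$. Under condition (i) all $J_\al$ are regular at $v$. Then $\bar K_{W_{b-1},L_b}(z)$ is regular at $z=0$, and its value $K_b$ intertwines $W_b\to W_{b-1}\ot L_b^\si$. So (i) implies (ii), and $J(v)$ then intertwines $\M\to\M'$ and fixes $\zeta$. In case (D) with even $n$ every $J_\al$ commutes with $g$, so $J(v)$ also fixes $g\zeta$.

Suppose a positive coroot $\al$ is critical at $v$. Then $q_\al\le p_\al<0$, so the numerators in \eqref{eig} do not vanish. Thus $J_\al$ has a pole along the hyperplane $\al(v')=\al(v)$. No other positive coroot is proportional to $\al$. So at a generic point of this hyperplane all other factors of \eqref{J} are regular and invertible. Hence $J$ has a pole along the hyperplane, and is not regular at $v$. Thus (ii) implies (i).

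Suppose (iii) holds. Choose a basis of $\M$ consisting of vectors $y\zeta$, and in the exceptional case also $yg\zeta$, with $y\in\Y(\g_n)$. For fixed $y$ these vectors depend polynomially on the parameters, so they form a basis for all $v'$ near $v$. For generic $v'$ the operator $J(v')$ maps them to the vectors of $\M'$ given by the same expressions, and these are polynomial in $v'$ too. Thus (iii) implies (ii).

\sub{4.3}
Let us prove that (i) implies (iii). For exceptional $v$ we will prove more, that
\begin{equation}\label{split}
\M=\M_+\oplus\M_-\quad\text{where}\quad\M_+=\Y(\g_n)\,\zeta\,,\quad\M_-=\Y(\g_n)\,g\zeta\,.
\end{equation}
Put $\chi=\operatorname{Re}(u+v)\in\mathbb R^m$. Any critical coroot $\al$ satisfies $\al(\chi)<0$.

Consider two kinds of moves. If $\chi_a\le\chi_{a+1}$, exchange the triples $(u_a,v_a,\nu_a)$ and $(u_{a+1},v_{a+1},\nu_{a+1})$. If $\chi_1>0$, apply \eqref{flip} with $a=1$. Let $\al$ be $\ep_a-\ep_{a+1}$ for the first move, and the positive coroot proportional to $\ep_1$ for the second. Then $\al$ is not critical by (i), and $-\al$ is not critical because $\al(\chi)\le0$. So $J_\al$ is regular and invertible. For the second move in case (D) there is no such coroot, and we use $J_1=1$.

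Thus a move replaces $\M$ by a similar module. The lines $\CC\zeta$ and $\CC g\zeta$ are respected, being the top eigenspaces of $h$ and $ghg^{-1}$. Condition (i) is preserved, because the move permutes the positive coroots other than $\al$. Exceptionality is preserved as well.

If the greatest coordinate of $\chi$ is positive, we can move it to the first place and change its sign. Repeating this and then sorting, we may assume that
\begin{equation}\label{order}
0\ge\chi_1\ge\dots\ge\chi_m\,,
\end{equation}
and that the indices $a$ with $u_a=v_a=0$ are $1,\dots,r$ for some $r\ge0$. If $r>0$, then $L_1,\dots,L_r$ are all equal to $L=\Phi^l_{1/2}$. This module is real and self-conjugate. It is prime, because its highest $\sll_n$-weight is fundamental.

Suppose $v$ is not exceptional. Then $W_r$ is irreducible by Corollary \ref{irr}. For $b>r$ we have $\A_{L_b}=\End L_b$ by Lemma \ref{full}, and $\bar K_{W_{b-1},L_b}(z)$ is regular at $z=0$. By Proposition \ref{head}(b) each of $W_{r+1},\dots,W_m=\M$ is generated by its top vector.

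Suppose $v$ is exceptional. Then $W_1=\Lambda_+\oplus\Lambda_-$, and accordingly $W_b=W_b^+\oplus W_b^-$ with $W_b^-=gW_b^+$. Take $A$ as in \eqref{self}. Since $\kk_{V,L}$ is a scalar, $A$ is an automorphism of $W_1$. So it acts on $\Lambda_+$ by a non-zero scalar. Now use \eqref{AK} with $W=V$ and $M=L$. It shows that $A_2\,\kk_{W_1,L}$ is proportional to $PA_2P=A_1$. By Proposition \ref{RK}(b), the operator $A\,\kk_{\Lambda_+,L}$ is therefore a scalar. Hence $\Lambda_+\ot L$ is irreducible by Theorem \ref{one}, and $W_r^+$ is irreducible by Theorem \ref{binary}.

For $b>r$ the function $\bar K_{W_{b-1}^+,L_b}(z)$ is a restriction of $\bar K_{W_{b-1},L_b}(z)$, so it is regular at $z=0$. As before, $W_m^+$ is generated by $\zeta$. Then $W_m^-$ is generated by $g\zeta$. This proves \eqref{split}.

\sub{4.4}
It remains to describe the image of $J(v)$ under the conditions (i)--(iii). The spaces $V$ and $L_a$ carry non-degenerate symmetric contravariant forms. For these forms $F_{ij}$ is adjoint to $F_{ji}$, and $E_{ij}$ is adjoint to $E_{ji}$. Take the product form on $\M$. By \eqref{cop}, the matrix $S_{\M'}(x)$ is the product of the same factors as $S_\M(x)$, in the reverse order. So the $ij$ entry of $S_\M(x)$ is adjoint to the $ji$ entry of $S_{\M'}(x)$. Hence taking orthogonal complements exchanges the submodules of $\M$ with those of $\M'$. Distinct eigenspaces of $h$ are orthogonal.

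Let $v$ be non-exceptional, and let $N\subset\M'$ be a non-zero submodule. Then $N^\perp$ is a proper submodule of $\M$, so it does not contain $\zeta$. Thus some vector of $N$ has a non-zero top component. As $h$ preserves $N$, we get $\zeta\in N$. The image of $J(v)$ is generated by $\zeta$, so it lies in every non-zero submodule of $\M'$. Therefore it is irreducible.

Let $v$ be exceptional. By \eqref{split} we have $\M'=\M_-^\perp\oplus\M_+^\perp$. The space $\M_-$ is preserved by $h$ and does not contain $\zeta$, so $\zeta\in\M_-^\perp$. The form pairs $\M_-^\perp$ with $\M_+$ non-degenerately. By the previous argument, $\zeta$ generates an irreducible submodule $I\subset\M_-^\perp$. Then $g\zeta$ generates the irreducible submodule $gI\subset\M_+^\perp$, and the image of $J(v)$ is $I\oplus gI$. The greatest eigenvalue of $h$ on $\M'$ occurs in $I$ and not in $gI$, so these two modules are not equivalent. This completes the proof of Theorem \ref{main}. \qed

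\sub{4.5}
Finally we prove Theorem \ref{all}. Take an irreducible $\Y(\g_n)$-module. By (F4), up to similarity and $\sharp$, it has the same highest weight as some $\M$. By (F2) and (F3), permuting the triples $(u_a,v_a,\nu_a)$ and applying \eqref{flip} changes this highest weight only by a similarity. So we may assume \eqref{order}. Then $\al(\chi)\ge0$ for all positive coroots $\al$, and condition (i) holds. By Theorem \ref{main}, the vector $\zeta$ generates an irreducible module in the image of $J(v)$. It has the required highest weight, so by (F1) it is the required module. \qed

\end{document}
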